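\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\idealB}{\mathfrak{B}}
\newcommand{\idealK}{\mathfrak{K}}
\newcommand{\idealP}{\mathfrak{P}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Relevant siphons and linkage classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shiu and Sturmfels obtained the minimal siphons of a chemical reaction network from the primes of a binomial ideal, or of a monomial ideal if the network is strongly connected, and they isolated the relevant siphons by saturation. We give a monomial ideal for every network, and a sharp degree bound for the saturation. Our main result decides whether a relevant siphon exists in time $N^{O(\ell)}$, for an arbitrary network of size $N$ with $\ell$ linkage classes. Under the Exponential Time Hypothesis the order of this exponent is optimal, even for bimolecular networks.

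\vskip 0.3cm
\noindent\textbf{Keywords:} chemical reaction network, siphon, persistence, linkage class, monomial ideal, computational complexity
\end{abstract}

\section{Introduction}

A basic question about a biochemical model is whether some of its species can die out. The candidates are the ``siphons,'' the sets of species that stay absent once they are all absent. A siphon is ``relevant,'' or ``critical,'' if no conservation relation prevents it from emptying. When a network has no relevant siphon, positive trajectories cannot accumulate on the boundary of the orthant, and no boundary steady state is compatible with positive initial concentrations \cite{ADS,SS}. This criterion requires neither reversibility nor knowledge of the rate constants. In this paper we determine how hard it is to check.

Shiu and Sturmfels \cite[Theorem 3.1]{SS} showed that the minimal siphons are the inclusion-minimal sets of variables occurring in the minimal primes of a binomial ideal. For a strongly connected network, the monomial ideal of the complexes suffices. Saturating by an ideal $\idealB$, which records the facets of a cone, leaves the relevant siphons \cite[Theorems 3.2 and 3.5]{SS}; see \cite{FS} for a recent survey. The method comes with no bound on its running time, and there can be exponentially many primes and facets. Later work described the structure of critical siphons \cite{DG} and found reductions that shrink the network \cite{MFW}, while the exponential cost of listing the minimal siphons remained a concern in applications \cite{CFMW}.

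After fixing notation in Section 2, we extend the monomial description to all networks in Section 3. Theorem~\ref{thm:ideal} gives explicit generators for an ideal whose minimal primes are in bijection with the minimal siphons. Theorem~\ref{thm:degree} finds the exact degree up to which the generators of $\idealB$ are needed. Section 4 contains our main result, Theorem~\ref{thm:main}: \emph{for any network of size $N$ with $\ell$ linkage classes, one can find a relevant minimal siphon, or show that there is none, in time $N^{O(\ell)}$.} No assumption is made on reversibility, on the number of species in a complex, or on the stoichiometric coefficients. In Section 5 we prove that the problem is NP-complete when $\ell$ is unbounded, and that the exponent cannot be lowered to $o(\ell)$ unless the Exponential Time Hypothesis fails. We also show that prescribing the initial concentrations makes the problem NP-complete already for $\ell=1$.

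The closest earlier algorithm known to us is due to Eiter \cite{Eiter}. It recognizes in polynomial time the hypergraphs in which every minimal transversal meets every edge exactly once. In our language this is the case of strongly connected networks with squarefree complexes, and our use of private complexes extends his. For NP-completeness results on other questions about siphons, see \cite{OWW,YTW}.

We close the Introduction with three examples, in which complexes are written as monomials.

\begin{example}
The futile cycle
\[ SE \leftrightarrows X \rightarrow PE, \qquad PF \leftrightarrows Y \rightarrow SF \]
is not strongly connected. Its binomial ideal has six minimal primes, of which three must be discarded \cite[Example 1.3]{SS}. Theorem~\ref{thm:ideal} gives instead
\[ \langle XY,\, XF,\, EY,\, EFP,\, EFS\rangle = \langle E,X\rangle\cap\langle F,Y\rangle\cap\langle P,S,X,Y\rangle . \]
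The three components are the three minimal siphons. \qed
\end{example}

\begin{example}
The network $AB\leftrightarrows BC\leftrightarrows CD$ has the minimal siphons $\{A,C\}$, $\{B,D\}$, and $\{B,C\}$. The sums $A+C$ and $B+D$ are conserved, and only $\{B,C\}$ is relevant. This is witnessed by the monomial $AD$, which lies in $\idealB=\langle A,C\rangle\cap\langle B,D\rangle$ but not in $\langle B,C\rangle$. Its degree attains the bound in Theorem~\ref{thm:degree}. \qed
\end{example}

\begin{example}
The network $A_1B_1\leftrightarrows A_2B_2\leftrightarrows\cdots\leftrightarrows A_pB_p$ has one linkage class. A minimal siphon selects one species from each complex, and the sum of the selected species is conserved. Thus none of the $2^p$ minimal siphons is relevant, and $\idealB$ has $2^p$ minimal primes as well. A polynomial-time test must avoid both lists. \qed
\end{example}

\section{Reaction networks, siphons, and conservation relations}

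A \emph{network} $G$ on the species $[s]=\{1,\dots,s\}$ is a directed graph whose $n$ vertices are vectors $y\in\Z^s_{\geq0}$, called \emph{complexes}. Its arcs $y\to y'$ are the \emph{reactions}. We allow loops and isolated vertices, and we assume that each species occurs in some complex. The $\ell$ connected components of $G$ are its \emph{linkage classes}. We write $k\geq\ell$ for the number of strong components, and $N\geq\max(n,s)$ for the number of bits in the description of $G$, with coefficients in binary.

For $W\subseteq[s]$ we abbreviate $\supp(y)\cap W$ to $y\cap W$ and call this set the \emph{trace} of $y$ on $W$. We say that $W$ \emph{meets} $y$ if the trace is non-empty. A \emph{siphon} is a non-empty set $Z\subseteq[s]$ that meets $y$ whenever it meets the product $y'$ of a reaction $y\to y'$. To find the largest siphon inside $W$, if there is one, we repeatedly delete from $W$ the species of $y'$, for reactions $y\to y'$ with $y\cap W=\emptyset$. Hence a minimal siphon inside $W$ can also be found in polynomial time.

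Let $L_{\rm stoi}$ be the span of the reaction vectors $y'-y$. For $c^{(0)}\in\R^s_{>0}$, a siphon $Z$ is \emph{$c^{(0)}$-relevant} if some point of the invariant polyhedron $(c^{(0)}+L_{\rm stoi})\cap\R^s_{\geq0}$ vanishes on $Z$. It is \emph{relevant} if this holds for some $c^{(0)}$. By a \emph{law} we mean a non-zero vector $\lambda\in\R^s_{\geq0}\cap L_{\rm stoi}^\perp$. The number $\lambda\cdot y$ then depends only on the linkage class of $y$, and these numbers form a non-zero vector $m(\lambda)\in\R^\ell_{\geq0}$. A set $W$ \emph{carries} a law if it contains the support of one, and we then speak of a law \emph{on} $W$.

\begin{lem}[{\cite[Lemma 3.4]{SS}}]\label{lem:law}
A siphon is relevant if and only if it carries no law.
\end{lem}

So the relevance of a given siphon is decided by a linear program, and every siphon inside a relevant siphon is relevant.

We use two derived networks. First, $\widehat G$ is obtained by adding the reverse of every reaction. It has the same laws as $G$. Its siphons are the non-empty sets that meet all or none of the complexes in each linkage class. The support of a law is a siphon of $\widehat G$, and a siphon of $\widehat G$ is a siphon of $G$. Second, $G|_W$ is obtained by erasing the species outside $W$ from all complexes. It has at most $\ell$ linkage classes, and its siphons and laws are those of $G$ inside $W$.

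\section{Monomial ideals and their saturations}

We work in $\Q[c_1,\dots,c_s]$ and write $c^X=\prod_{x\in X}c_x$ and $\idealP_Z=\langle c_z:z\in Z\rangle$.

Consider a sequence of complexes $y^1,\dots,y^r$ such that no term is reachable from an earlier term, and every complex is reachable from some term. Here each complex is reachable from itself. Let $S_t$ be the set of species occurring in the complexes reachable from $y^t$. We call
\[ X\;=\;\bigcup_{t=1}^r\ \bigl(\supp(y^t)\setminus(S_1\cup\dots\cup S_{t-1})\bigr) \]
a \emph{seed} of $G$, and we define $\idealK_G=\langle c^X: X\text{ is a seed of }G\rangle$. If $G$ is strongly connected, this is the radical of the ideal of complexes used in \cite{SS}.

\begin{thm}\label{thm:ideal}
For every network $G$, the minimal primes of $\idealK_G$ are exactly the ideals $\idealP_Z$, where $Z$ is a minimal siphon. There are at most $n^k$ seeds, and they can be listed in time $N^{O(k)}$.
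\end{thm}

\begin{proof}
For the first claim we must show that a set meets every siphon if and only if it contains a seed. A siphon that misses a complex also misses all complexes reachable from it. By induction, a siphon disjoint from a seed would miss each $y^t$ and each $S_t$. This is impossible, since the $S_t$ cover $[s]$.

Conversely, let $X'$ meet every siphon. Suppose that $y^1,\dots,y^{t-1}$ have been chosen and that some complex is not yet reachable from them. Put $Y=X'\cup S_1\cup\dots\cup S_{t-1}$. We claim that some complex which is not yet reachable has its support in $Y$. This is clear if $Y=[s]$. Otherwise $[s]\setminus Y$ is non-empty and is not a siphon, so some reaction $y\to y'$ has $\supp(y)\subseteq Y$ and $\supp(y')\not\subseteq Y$. Then $y$ is such a complex. Taking it as $y^t$ and continuing, we obtain a seed inside $X'$.

The terms of one sequence lie in distinct strong components, so $r\leq k$. No sequence is a proper initial segment of another, which gives the count.
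\end{proof}

The duality in this proof is the one between keys and antikeys in database theory \cite{DT}; for its form in reaction networks see \cite{Gna}. What matters here is the explicit list of at most $n^k$ generators.

The facet ideal of \cite{SS} can be written as $\idealB=\bigcap_\lambda\idealP_{\supp(\lambda)}$, where $\lambda$ runs over the laws. By Lemma~\ref{lem:law}, a siphon $Z$ is relevant if and only if $\idealB\not\subseteq\idealP_Z$. Let $\idealB_{\leq\delta}$ be the ideal generated by the monomials in $\idealB$ of degree at most $\delta$.

\begin{thm}\label{thm:degree}
Suppose that each complex of $G$ involves at most $b$ species, where $b\geq2$, and put $\delta=b(b-1)\ell$. Then the minimal primes of $(\idealK_G:\idealB_{\leq\delta})$ are exactly the ideals $\idealP_Z$, where $Z$ is a relevant minimal siphon. For all $b\geq2$ and $\ell\geq1$, this is false in general with $\delta-1$ in place of $\delta$.
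\end{thm}

\begin{proof}
As $\idealK_G$ is radical, the quotient retains those primes $\idealP_Z$ that do not contain $\idealB_{\leq\delta}$. So, given a relevant minimal siphon $Z$, we need a set $X$ of at most $\delta$ species outside $Z$ that meets the support of every law. If $Z$ contains no siphon of $\widehat G$, then its complement contains a seed of $\widehat G$. This seed has at most $b\ell$ elements, and it serves as $X$.

Otherwise $Z$ is a minimal siphon of $\widehat G$. Let $A$ be the set of linkage classes that it meets, and let $i(y)$ denote the class of $y$. By minimality, for each $z\in Z$ there is a complex $y^z$ with $y^z\cap Z=\{z\}$. For $a\in\R^A$ define $\nu(a)\in\R^Z$ by $\nu(a)_z=a_{i(y^z)}/y^z_z$. Each complex $y$ with $i(y)\in A$ gives a homogeneous linear equation $\nu(a)\cdot y=a_{i(y)}$ in $a$. Choose at most $|A|$ complexes whose equations imply all the others. For each chosen $y$, put into $X$ the species outside $Z$ that occur in $y$ or in some $y^z$ with $z\in y\cap Z$. If $|y\cap Z|=h$, these number at most $(b-h)+h(b-1)\leq b(b-1)$. Also put into $X$ the species of one complex from each class outside $A$. Then $|X|\leq\delta$.

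Suppose that a law $\lambda$ vanishes on $X$. Then $a=m(\lambda)$ is supported on $A$, and $\lambda$ agrees with $\nu(a)$ on the species of each chosen complex. Hence $a$ satisfies all the equations. So $\nu(a)$ is a law on $Z$, a contradiction.

For sharpness, take species $z_{ih}$ with $i\in\Z/\ell\Z$ and $h\in[b]$, and disjoint sets $X_{ih}$ of $b-1$ further species each. Put $q_1=b-1$, and $q_i=b$ for $i\neq1$. Let the $i$-th linkage class be strongly connected, with complexes
\[ \bigl(z_{ih}\,c^{X_{ih}}\bigr)^{q_i}\quad(h\in[b]) \qquad\text{and}\qquad z_{i-1,1}\cdots z_{i-1,b}. \]
The set $Z$ of all $z_{ih}$ is a minimal siphon. A law on $Z$ would give each $z_{ih}$ a weight $t_i$ with $q_it_i=b\,t_{i-1}$. Since $\prod q_i\neq b^\ell$, there is none. Now take any $x\in X_{jh}$, and move the weight $t_j$ from $z_{jh}$ to $x$. One factor $b$ in the cyclic system becomes $b-1$, and the system acquires a positive solution. Thus $Z\cup\{x\}$ carries a law for each of the $\delta$ species $x\notin Z$, and $X$ must contain them all.
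\end{proof}

\section{Computing relevant siphons}

When $b$ and $\ell$ are both fixed, Theorem~\ref{thm:degree} gives a polynomial-time test, since we can try all sets $X$ of size at most $\delta$. Its sharpness shows that large complexes call for another idea. We now state our main result.

\begin{thm}\label{thm:main}
There is an algorithm which, given any network $G$ of size $N$ with $\ell$ linkage classes, runs in time $N^{O(\ell)}$ and either returns a relevant minimal siphon or reports correctly that $G$ has no relevant siphon.
\end{thm}

The proof reduces the problem to hypergraphs, then recurses on the dimension of the span of the vectors $m(\lambda)$, and finally treats the siphons that escape the recursion by a rank computation.

Call a siphon $W$ of $\widehat G$ \emph{flat} if every siphon of $\widehat G$ inside $W$ meets all the complexes that $W$ meets.

\begin{lem}\label{lem:flat}
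In time $N^{O(\ell)}$ one can list flat siphons such that every minimal siphon of $\widehat G$ lies in one of them.
\end{lem}

\begin{proof}
Choose a non-empty set $A$ of linkage classes, and let $W$ consist of the species that occur in no other class. We build a directed graph on $A$, initially without arcs, with this property: if $i\to j$ is an arc, then a siphon of $\widehat G$ inside $W$ that misses class $i$ also misses class $j$.

While the graph is not strongly connected, take its first strong component $B$ with no outgoing arc, and let $S_B$ be the set of species in the classes of $B$. Choose a complex $y$ in a class $j\in A\setminus B$. Delete $\supp(y)\setminus S_B$ from $W$, and add an arc from a vertex of $B$ to $j$. The property is preserved. The number of strong components plus the number of those with no outgoing arc decreases, so we stop after at most $2\ell-2$ steps. The final set $W$ is flat if it is a siphon. We run through all choices.

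Let $Z$ be a minimal siphon of $\widehat G$, and let $A$ consist of the classes it meets. We can keep $Z$ inside $W$ if at each step there is a choice with $y\cap Z\subseteq S_B$. If $Z\subseteq S_B$, any choice works. Otherwise $Z\setminus S_B$ is a non-empty proper subset of $Z$, so it meets some but not all complexes of a class $j$. Then $j\in A\setminus B$, and we take a complex of that class which $Z\setminus S_B$ misses.
\end{proof}

Until the proof of Theorem~\ref{thm:main}, we fix a flat siphon $W$. ``Siphon'' will mean a siphon of $\widehat G$ inside $W$, and ``complex'' will mean a complex that meets $W$. Thus \emph{the siphons are the subsets of $W$ that meet every complex}. They are all flat, and $\lambda\cdot y>0$ for every law $\lambda$ on $W$ and every complex $y$.

An \emph{edge} of a siphon $W'$ is a complex whose trace on $W'$ is inclusion-minimal. Deleting a proper subset of such a trace from $W'$ leaves a siphon. A complex $y$ is \emph{private} for $z$ in a minimal siphon $Z$ if $y\cap Z=\{z\}$. If $Z\subseteq W'$, then every $z\in Z$ has a private complex that is an edge of $W'$.

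Let $\Lambda$ be the linear span of the laws on $W$. For $z\in y\cap W$ define the linear form
\[ \rho(y,z):\Lambda\to\R,\qquad \lambda\mapsto(\lambda\cdot y)/y_z . \]
Every law $\lambda$ on $W$ satisfies
\begin{equation}\label{eq:rho}
\lambda_z\leq\rho(y,z)(\lambda),\quad\text{with equality if and only if }\ y\cap\supp(\lambda)=\{z\}.
\end{equation}
Let $F(y,z)$ be the set of species in $W\setminus\{z\}$ that occur together with $z$ in a complex $y'$ with $\rho(y',z)=\rho(y,z)$. A species $z$ of a siphon $W'$ is \emph{rigid} in $W'$ if it lies in an edge of $W'$, and $\rho(y,z)$ is the same for all edges $y$ of $W'$ that contain $z$.

A \emph{cut} deletes from $W$ a set $\supp(y)\setminus T$, where $y$ is a complex and $|T|\leq2$. Finally, let $d(W')\leq\ell$ be the dimension of the span of the vectors $m(\lambda)$, for $\lambda$ a law on $W'$. The space $\Lambda$ and the numbers $d(W')$ are computed in polynomial time by linear programming.

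\begin{alg}\label{alg}
Whether the flat siphon $W$ contains a relevant siphon is decided as follows.
\begin{enumerate}
\item If $W$ carries no law, answer yes.
\item Apply the algorithm to each siphon $W'$ that is obtained from $W$ by at most three cuts and has $d(W')<d(W)$. If any answer is yes, answer yes.
\item For each choice of at most $2\ell$ sets $F(y,z)$, let $W'$ be $W$ minus their union. While $W'$ is a siphon with a non-rigid species, delete one such species. If a siphon remains, apply Lemma~\ref{lem:rank} to it, and answer yes if it contains a relevant siphon.
\item Otherwise answer no.
\end{enumerate}
\end{alg}

We prove correctness by induction on $d(W)$. The next five lemmas assume that step 3 has been reached. By induction, this means:
\begin{quote}
$(\ast)$\quad Every siphon $W'$ obtained from $W$ by at most three cuts carries a law. If $d(W')<d(W)$, then so does every siphon inside $W'$.
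\end{quote}

\begin{lem}\label{lem:local}
Let $Z$ be a minimal siphon, let $y$ be private for $z$ in $Z$, and let $y'$ be a complex containing $z$.
\begin{enumerate}
\item[(a)] If $\rho(y',z)=\rho(y,z)$, then $y'$ is private for $z$ in $Z$.
\item[(b)] If $y'$ is private for $z$ in $Z$ and $\rho(y',z)\neq\rho(y,z)$, then $Z$ carries a law.
\item[(c)] If $y'$ is an edge of a siphon containing $Z$ and $|y'\cap Z|=2$, then $Z$ carries a law.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $v\in y'\cap Z$ differs from $z$, and let $y''$ be private for $v$. The cuts $(y,\{z\})$ and $(y'',\{v\})$ leave a siphon containing $Z$. A law $\lambda$ on that siphon has $\lambda_z=\rho(y,z)(\lambda)=\rho(y',z)(\lambda)$ and $\lambda_v>0$. This contradicts (\ref{eq:rho}).

(b) The cuts $(y,\{z\})$ and $(y',\{z\})$ leave a siphon $W'\supseteq Z$ on whose laws the two forms agree. These forms are linear functions of $m(\lambda)$, so $d(W')<d(W)$, and $(\ast)$ applies.

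(c) Let $y'\cap Z=\{z,v\}$, and let $y''$ be private for $v$. The cuts $(y,\{z\})$, $(y'',\{v\})$, and $(y',\{z,v\})$ leave a siphon $W'\supseteq Z$ whose laws satisfy
\[ \lambda\cdot y'=y'_z\,\rho(y,z)(\lambda)+y'_v\,\rho(y'',v)(\lambda). \]
Since $y'$ is an edge of a siphon containing $z$, the single cut $(y',\{z\})$ also leaves a siphon. A law on it has $\lambda\cdot y'=y'_z\lambda_z\leq y'_z\,\rho(y,z)(\lambda)$, so it violates the equation. Again $d(W')<d(W)$.
\end{proof}

The following lemma tests exponentially many siphons at once.

\begin{lem}\label{lem:rank}
If every species of a siphon $W'$ is rigid in $W'$, then one can decide in polynomial time whether $W'$ contains a relevant siphon.
\end{lem}

\begin{proof}
Consider the hypergraph formed by the traces of the edges of $W'$, and let $W_1,\dots,W_r$ be its connected components. The minimal siphons in $W'$ are the unions $Z=Z_1\cup\dots\cup Z_r$, where $Z_j$ is a minimal transversal of the $j$-th component. By Lemma~\ref{lem:local}(a), each $Z$ meets each edge exactly once.

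Let $U_j\subseteq\R^{W_j}$ be the span of all indicator vectors $\mathbf 1_{Z_j}$. We claim that $U_j$ consists of the vectors $\xi$ that have the same sum over all edges in $W_j$, so that it can be computed. One inclusion is clear. For the other, note that each species lies in an edge, and hence in some $Z_j$. So $U_j$ contains a positive vector, and we may assume $\xi\geq0$. If $\xi\neq0$, then its common sum is positive, and its support contains some $Z_j$. Subtracting a suitable multiple of $\mathbf 1_{Z_j}$ shrinks the support, and the claim follows by induction.

Fix a law $\lambda^*$ on $W$. Put $\omega_z=\rho(y,z)(\lambda^*)>0$, where $y$ is any edge containing $z$. Let $\Gamma$ be the linear map that sends $\xi\in\R^{W'}$ to the list of inner products of $(\omega_z\xi_z)_z$ with the reaction vectors. A non-zero $\xi\geq0$ with $\Gamma\xi=0$ gives a law, so its support meets every $W_j$.

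Suppose that $Z$ carries a law $\lambda$. By rigidity, the ratio $(\lambda\cdot y)/(\lambda^*\cdot y)$ is the same for two edges that share a species of $W'$. It therefore has a constant value $\mu_j>0$ on the $j$-th component. By (\ref{eq:rho}) we have $\lambda_z=\mu_j\omega_z$ for $z\in Z_j$, and so
\begin{equation}\label{eq:circuit}
\mu_1\Gamma\mathbf 1_{Z_1}+\dots+\mu_r\Gamma\mathbf 1_{Z_r}=0 .
\end{equation}
Up to scaling this is the only relation among these $r$ vectors, since a second one would yield a non-trivial non-negative relation with a zero coefficient. Hence any $r-1$ of them form a basis of their span $V(Z)$.

We claim that all minimal siphons in $W'$ carry laws if and only if one of them does and $\dim\Gamma(U_1+\dots+U_r)=r-1$. This is the required test.

If all of them carry laws, then changing one part $Z_j$ does not change $V(Z)$. So $V(Z)$ is independent of $Z$ and equals $\Gamma(U_1+\dots+U_r)$. Conversely, assume the dimension condition, let $Z$ carry a law, and replace one part $Z_j$ by $Z_j'$. There is a relation $\Gamma\mathbf 1_{Z'_j}+\sum_i\alpha_i\Gamma\mathbf 1_{Z_i}=0$. After adding a multiple of (\ref{eq:circuit}) we have $\min_i\alpha_i=0$. The support of the resulting law meets every $W_i$, so $\alpha_i>0$ for $i\neq j$, and thus $\alpha_j=0$. Hence the new siphon carries a law. Every minimal siphon in $W'$ is reached by such replacements.
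\end{proof}

Now suppose that $W$ contains a relevant minimal siphon $Z$, which we fix for the next three lemmas. We must show that step 3 detects it. For $z\in Z$, let $P(z)$ be the set of complexes private for $z$ in $Z$, and let $F_z$ be the set of species of $W\setminus Z$ that occur in them. By Lemma~\ref{lem:local}(a) and (b), the form $\rho(y,z)$ is the same for all $y\in P(z)$, and $F_z=F(y,z)$ for each such $y$.

A set $I\subseteq W\setminus Z$ \emph{frees} $z$ if it meets every complex in $P(z)$, that is, if $(Z\setminus\{z\})\cup I$ is a siphon. A \emph{move} is a set that is inclusion-minimal among those that free some species of $Z$. Moves are non-empty.

\begin{lem}\label{lem:move}
If a move $I$ meets $F_z$, then $I$ is a minimal set freeing $z$, and in particular $I\subseteq F_z$. Conversely, every minimal set freeing $z$ is a move.
\end{lem}

\begin{proof}
Let $I$ free $z_0$, and let $Z'$ be a minimal siphon in $(Z\setminus\{z_0\})\cup I$. Then $Z'\setminus Z$ frees $z_0$, so it equals $I$. If $I$ does not free $z$, then some complex in $P(z)$ is private for $z$ in $Z'$. By Lemma~\ref{lem:local}(a) they all are, so $I\cap F_z=\emptyset$. This proves the first claim. A minimal set freeing $z$ lies in $F_z$ and contains a move. That move frees $z$, so the two sets are equal.
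\end{proof}

Let $D(I)\subseteq Z$ be the set of species freed by a move $I$. For $z\in D(I)$ and $x\in I$, Lemma~\ref{lem:move} lets us fix a complex $y^{zx}\in P(z)$ whose trace on $Z\cup I$ is $\{z,x\}$. The move will be clear from the context. If $\lambda\in\Lambda$ vanishes on $F_z\setminus I$, then $y=y^{zx}$ satisfies $\lambda\cdot y=y_z\lambda_z+y_x\lambda_x$. We rewrite this in two ways:
\begin{align}
\lambda_x&=(y_z/y_x)\,\bigl(\rho(y,z)(\lambda)-\lambda_z\bigr), \label{eq:x}\\
\lambda_z&=(y_x/y_z)\,\bigl(\rho(y,x)(\lambda)-\lambda_x\bigr). \label{eq:z}
\end{align}
The second factor in (\ref{eq:x}) does not depend on $x$. So, for fixed $z$, the restrictions to $I$ of all such $\lambda$ are multiples of one positive vector. Since $Z$ carries no law, every law on $Z\cup I$ is positive on $I$.

We call $\rho(y^{zx},x)$ the \emph{type} of $z$ at $x$. A move $I$ is \emph{mixed} if, for some $x\in I$, two species of $D(I)$ have different types at $x$. The next lemma is the reason why the exponent in Theorem~\ref{thm:main} is linear.

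\begin{lem}\label{lem:mixed}
There are at most $2\ell$ species $z\in Z$ such that every mixed move meets one of their sets $F_z$.
\end{lem}

\begin{proof}
Let $I$ be mixed, and let $u,v\in D(I)$ have different types at $x$. Then $(Z\setminus\{u,v\})\cup I$ is a siphon. Indeed, otherwise some edge of $Z\cup I$ has its trace inside $\{u,v\}$. This trace is not a singleton, since $I$ frees $u$ and $v$, and it is not $\{u,v\}$, by Lemma~\ref{lem:local}(c). In a minimal siphon inside $(Z\setminus\{u,v\})\cup I$, both $y^{ux}$ and $y^{vx}$ are private for $x$. Lemma~\ref{lem:local}(b) now gives:
\begin{equation}\label{eq:uv}
\text{there is a law on $Z\cup I$ with $\lambda_u=\lambda_v=0$ and $\lambda_x=1$.}
\end{equation}
This law has $\lambda\cdot y^{ux}=y^{ux}_x$ and $\lambda\cdot y^{vx}=y^{vx}_x$. If the two complexes were in one linkage class, these coefficients would agree, and so would the types. Hence there are at most $\ell$ types at $x$.

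We may assume that mixed moves exist. Choose one, $I_0$, with $D(I_0)$ inclusion-minimal. Fix $x\in I_0$ at which there are at least two types, and let $S\subseteq D(I_0)$ contain one species of each type. For $t=1,2,\dots$, and as long as possible, choose a mixed move $I_t$ that misses $F_z$ for all $z\in S\cup\{z_1,\dots,z_{t-1}\}$, and choose $z_t\in D(I_t)\setminus D(I_0)$. Such a $z_t$ exists because $D(I_t)\cap S=\emptyset$ and $D(I_0)$ is minimal. By Lemma~\ref{lem:move} the moves $I_0,I_1,\dots$ are disjoint. It suffices to show that $I_{\ell+1}$ does not exist, so suppose that it does.

By (\ref{eq:uv}) there is a law $\lambda^t$ on $Z\cup I_t$ for $t=1,\dots,\ell+1$. The vectors $m(\lambda^t)$ are dependent, so a non-trivial combination $\varphi=\sum\gamma_t\lambda^t$ satisfies $\varphi\cdot y=0$ for all complexes $y$. Taking $y\in P(u)$ shows that $\varphi_u=0$ for $u\in S$. Let $t$ be the first index with $\gamma_t\neq0$, and put $z=z_t$. For $x'\in I_t$ we have $\varphi_{x'}\neq0$, and $y^{zx'}$ meets $\supp(\varphi)$ inside $\{z,x'\}$. Hence $\varphi_z\neq0$, and we may assume $\varphi_z<0$.

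Let $\Pi$ be the polyhedron of laws on $Z\cup I_0$ with $\lambda_x=1$. It is non-empty, and it is bounded because no law on $Z\cup I_0$ vanishes at $x$. Let $\lambda^0$ be a vertex of $\Pi$ that maximizes the coordinate $z$, and put $O=\{u\in Z:\lambda^0_u=0\}$. Then $O\subseteq D(I_0)$, so $\lambda^0_z>0$. By (\ref{eq:z}), membership in $O$ depends only on the type. Moreover, at least two types occur in $O$. Otherwise (\ref{eq:uv}) would give a point of $\Pi$ with strictly smaller support than the vertex $\lambda^0$.

A complex that meets $\{v:\varphi_v<0\}$ also meets $\{v:\varphi_v>0\}$. Therefore
\[ \bigl(\supp(\lambda^0)\setminus\{v:\varphi_v<0\}\bigr)\cup\{v:\varphi_v>0\} \]
is a siphon. It lies in $Z\cup I_0\cup\dots\cup I_{\ell+1}$, and it avoids $z$ and $O\cap S$. In a minimal siphon inside it, the complexes $y^{ux}$ with $u\in O\cap S$ are all private for $x$. By Lemma~\ref{lem:local}(b) this minimal siphon carries a law $\lambda'$, which we scale so that $\lambda'_x=1$.

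We now cancel the coordinates of $\lambda'$ outside $Z$. Applying (\ref{eq:x}) to a species of $S$ shows that $\lambda'$ and $\lambda^0$ agree on $I_0$. Suppose that $\lambda'-\lambda^0-\sum_{1\leq i<j}\beta_i\lambda^i$ vanishes on $I_0\cup\dots\cup I_{j-1}$. Then it vanishes on $F_{z_j}\setminus I_j$, so by (\ref{eq:x}) it agrees on $I_j$ with a multiple $\beta_j\lambda^j$. It also agrees there with $\lambda'$, so $\beta_j\geq0$. In the end we obtain a vector
\[ \mu=\lambda^0+\beta_1\lambda^1+\dots+\beta_{\ell+1}\lambda^{\ell+1}-\lambda'\ \in\ \Lambda \]
supported on $Z$. It satisfies $\mu_z\geq\lambda^0_z>0$. It is non-negative on $O\cap S$, and hence on $O$ by (\ref{eq:z}). So $\lambda^0+\epsilon\mu\in\Pi$ for small $\epsilon>0$, which contradicts the choice of $\lambda^0$.
\end{proof}

\begin{lem}\label{lem:exact}
If a siphon $W'\supseteq Z$ contains no mixed move, then every edge of $W'$ meets $Z$ exactly once.
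\end{lem}

\begin{proof}
Let $W'$ be an inclusion-minimal counterexample, and let $e$ be any edge of $W'$ for which $U=e\cap Z$ has at least two elements. Then $|U|\geq3$ by Lemma~\ref{lem:local}(c). Traces are taken on $W'$ unless stated otherwise.

Deleting the species of $e$ outside $Z$ leaves $e$ an edge, so the trace of $e$ is $U$. For $x\in W'\setminus Z$, minimality shows that $e$ is not an edge of $W'\setminus\{x\}$, and that some edge of $W'\setminus\{x\}$ meets that set in a single species $u\in U$. Since $e$ is an edge of $W'$, we conclude:
\begin{equation}\label{eq:pair}
\text{for each $x\in W'\setminus Z$, some complex has trace $\{u,x\}$ with $u\in U$.}
\end{equation}

No species of $U$ forms a trace by itself, so each is freed by a move inside $W'$. If $u$ and $x$ are as in (\ref{eq:pair}), then every such move that frees $u$ contains $x$. Thus the moves inside $W'$ cover $W'\setminus Z$. They are also disjoint. Indeed, suppose that $I$ and $I'$ intersect, let $x\in I$, and take $u$ from (\ref{eq:pair}). By Lemma~\ref{lem:move} we have $I\subseteq F_u$, so $I'$ frees $u$ and contains $x$. Hence $I\subseteq I'$, and $I=I'$.

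Let $I_1,\dots,I_p$ be these moves, and put $D_g=D(I_g)$. Choose $x_g\in I_g$, and choose $u_g\in U$ for $x_g$ by (\ref{eq:pair}). Among these moves only $I_g$ frees $u_g$, so $F_{u_g}\cap W'=I_g$. A minimal siphon $Z'\subseteq W'$ that omits $u_g$ therefore contains $I_g$, and $y^{u_gx_g}$ is private for $x_g$ in $Z'$. As $I_g$ is not mixed, Lemma~\ref{lem:local}(a) shows that $y^{zx_g}$ is private for $x_g$ in $Z'$ for every $z\in D_g$. We use this twice.

First, if $v\in U\cap D_g$ differed from $u_g$, we could take $Z'$ with $Z'\cap U=\{v\}$, and $y^{vx_g}$ would not be private. So $U\cap D_g=\{u_g\}$, and $p=|U|\geq3$. Second, if $z\in D_g\cap D_h$ with $g\neq h$, we could take $Z'$ omitting both $u_g$ and $u_h$. Then $y^{zx_g}$ would not be private, since it meets $I_h\subseteq Z'$. So the $D_g$ are disjoint.

It follows that $\{z,x\}$ is a trace for all $z\in D_g$ and $x\in I_g$, and that $\{z\}$ is a trace for every $z\in Z$ outside the $D_g$. Since $e$ was arbitrary, each edge of $W'$ that is not private in $Z$ meets every $D_g$. Put
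\[ Y=\bigl(Z\setminus(D_1\cup\dots\cup D_p)\bigr)\cup I_3\cup\dots\cup I_p . \]
These facts show that the three sets
\[ Z^0=Y\cup D_1\cup D_2,\qquad Z^1=Y\cup D_1\cup I_2,\qquad Z^2=Y\cup I_1\cup D_2 \]
are minimal siphons. The first carries a law $\lambda^0$ by Lemma~\ref{lem:local}(c). For $g=1,2$, both $e$ and $y^{u_gx_g}$ are private for $u_g$ in $Z^g$. Their forms at $u_g$ differ, by Lemma~\ref{lem:local}(a) applied to $Z$. So $Z^g$ carries a law $\lambda^g$ by Lemma~\ref{lem:local}(b). Since $I_g$ is not mixed, (\ref{eq:z}) allows us to scale $\lambda^g$ so that it agrees with $\lambda^0$ on $D_g$.

For $0\leq t\leq1$, the vector $\lambda^1+\lambda^2-t\lambda^0$ is non-negative outside $Y$ and positive on $I_1$. Take the largest $t\leq1$ for which it is non-negative. It is then a law on $Z^1\cup Z^2$. Each species of $Y$ is by itself a trace on $Z^1\cup Z^2$, so this law is positive on $Y$. Hence $t=1$. But then the law vanishes on all species of $e$, which is impossible.
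\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first complete the analysis of Algorithm~\ref{alg}. An answer yes is correct by Lemma~\ref{lem:law}, induction, and Lemma~\ref{lem:rank}. Suppose that step 3 is reached and that $W$ contains a relevant minimal siphon $Z$. By Lemma~\ref{lem:mixed}, one of the sets $W'$ tried in step 3 contains $Z$ and no mixed move. By Lemma~\ref{lem:exact}, every edge through a species $z\in Z$ lies in $P(z)$, so $z$ is rigid. This remains true as other species are deleted. Thus $Z$ survives, and the answer is yes. The recursion has depth at most $\ell$ and polynomial branching, and step 3 takes time $N^{O(\ell)}$. The total time is $N^{O(\ell)}$.

By Lemma~\ref{lem:flat}, we can now decide in time $N^{O(\ell)}$ whether $\widehat G$ has a relevant siphon. To pass to $G$, list the at most $n^\ell$ seeds of $\widehat G$. Each of them meets the support of every law. So if a siphon of $G$ is disjoint from one of these seeds, then it is relevant. If not, then by Theorem~\ref{thm:ideal} every siphon of $G$ contains a siphon of $\widehat G$. In that case the two networks have the same minimal siphons and the same laws.

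Finally, by trying to delete the species one at a time, we find an inclusion-minimal set $W$ such that $G|_W$ has a relevant siphon. This set is a relevant minimal siphon of $G$.
\end{proof}

Theorem~\ref{thm:main} also lets us list the relevant minimal siphons at a cost that is independent of the number of non-relevant ones. The halving step below comes from the work of Boros and Makino \cite{BM} on hypergraph duality.

\begin{cor}\label{cor:list}
Given $r$ relevant minimal siphons of a network with $k$ strong components, one can find another, or show that there is none, in time $N^{O(k\log(r+2))}$.
\end{cor}

\begin{proof}
We search inside a set $W$, initially $[s]$. If $W$ contains none of the given siphons, apply Theorem~\ref{thm:main} to $G|_W$. Otherwise let $Z_0$ be the set of species that lie in more than half of the given siphons inside $W$, and test $Z_0$ directly. Let $Z\neq Z_0$ be a minimal siphon in $W$. If $Z$ omits some $z\in Z_0$, then $Z\subseteq W\setminus\{z\}$. Otherwise $Z$ contains some $z\notin Z_0$. By Theorem~\ref{thm:ideal} there is a seed $X$ with $X\cap Z=\{z\}$. Then $Z$ lies in $W\setminus(X\setminus\{z\})$, and every siphon in that set contains $z$. Each of these at most $s+sn^k$ subsets contains at most half of the given siphons inside $W$. We recurse on them, to depth $O(\log(r+2))$.
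\end{proof}

\section{Lower bounds}

The Exponential Time Hypothesis (ETH) asserts that 3-SAT with $p$ variables requires time $2^{\Omega(p)}$. We use three known consequences, in which $f$ is any computable function. Cliques of size $h$ in a graph with $p$ vertices cannot be detected in time $f(h)\,p^{o(h)}$ \cite{CHKX}. Systems of $h$ constraints, each on two variables, cannot be solved in time $f(h)\,M^{o(h/\log h)}$, where $M$ is the input size \cite{Marx}. The minimal transversals of a hypergraph cannot be listed in time polynomial in the input and output \cite{KKW}.

The last of these shows that, under ETH, the bound in Corollary~\ref{cor:list} cannot be made polynomial in $N$ and $r$, even for $k=1$. Indeed, take a strongly connected network with complexes $c^X$ and $(c^X)^2$, where $X$ runs over the edges of a hypergraph. It has no laws, so its relevant minimal siphons are the minimal transversals.

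A network is \emph{bimolecular} if all its complexes have degree at most two.

\begin{thm}\label{thm:lower}
Deciding whether a network has a relevant siphon is NP-complete, even for reversible bimolecular networks. Under ETH, it cannot be done in time $f(\ell)\,N^{o(\ell)}$ for bimolecular networks, nor in time $f(\ell)\,N^{o(\ell/\log\ell)}$ for reversible bimolecular networks.
\end{thm}

\begin{proof}
Call $Y\subseteq[s]$ \emph{closed} if it contains the products of each reaction whose reactants it contains. By Lemma~\ref{lem:law}, a relevant siphon is the complement of a closed set $Y\neq[s]$ that meets the support of every law. This can be verified in polynomial time, so the problem is in NP.

Given a graph on $[p]$ and $h\geq2$, take species $z$, $t_{ia}$, and $q_{ia}$, for $i\in[h]$ and $a\in[p]$. The reactions are
\[ z\,t_{ia}\to t_{ib},\qquad t_{ia}\to t_{ia}\,q_{ia},\qquad q_{ia}\,q_{jb}\to z . \]
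The first two are present for all indices, and the third whenever $i<j$ and the vertices $a,b$ are equal or non-adjacent. There are $\ell=h+1$ linkage classes. The laws are the non-negative combinations of the $h$ sums $\sum_a t_{ia}$. So $Y$ must contain a species $t_{ia_i}$ for each $i$. If such a closed set contains $z$, then it contains everything. If it does not, then $a_1,\dots,a_h$ is a clique. Conversely, a clique gives the closed set $\{t_{ia_i},q_{ia_i}:i\in[h]\}$. This proves the first bound.

For the reversible case, take $h\geq1$ constraints on distinct pairs $\{i,j\}$ of variables with values in $[p]$. We may assume that each variable occurs in a constraint and that each constraint forbids some pair of values. Take species $z$, $t_{ia}$, and $w_{ij}$, and join by reversible reactions the complexes in each of the sets
\[ \{z\,t_{ia}:a\in[p]\},\qquad \{t_{ia}t_{jb}:(a,b)\text{ is forbidden for }(i,j)\}\cup\{w_{ij},\,z\,w_{ij}\}. \]
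Then $\ell\leq3h$. The laws are generated by the sums $\sum_at_{ia}+\sum_jw_{ij}$, one for each variable $i$. A closed set $Y$ that meets all their supports contains some $t_{ia_i}$ for each $i$. As before, $Y\neq[s]$ forces $z\notin Y$, and then $(a_i)$ is a solution. Conversely, for a solution the set $\{t_{ia_i}\}$ is closed. This proves the second bound and NP-hardness.
\end{proof}

Theorem 3.2 of \cite{SS} also covers $c^{(0)}$-relevant siphons. Unless $\mathrm P=\mathrm{NP}$, Theorem~\ref{thm:main} has no analogue for them.

\begin{thm}\label{thm:initial}
Deciding whether a network has a $c^{(0)}$-relevant siphon, for given $c^{(0)}\in\Q^s_{>0}$, is NP-complete even for strongly connected networks with squarefree complexes.
\end{thm}

\begin{proof}
Membership in NP follows from linear programming. Take a 3-SAT formula with $p$ variables, repeat each clause $p+1$ times, and let $M\geq1$ be the resulting number of clauses. Form a graph whose vertices are the $2p$ literals and the $M$ clauses. Join each literal $l$ to its negation $\bar l$, and join each clause $C$ to $\bar l$ for all $l\in C$. Take a species $w_v$ for each vertex and a species $t_e$ for each edge of this graph. Let $G$ be strongly connected with the complexes $w_v\prod_{e\ni v}t_e$.

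For real weights $\alpha_v$ on the vertices, let $c(\alpha)$ have the coordinates $w_v=\alpha_v$ and $t_{uv}=\alpha_u+\alpha_v-1$. Let $c^{(0)}$ be the point with all weights equal to $(p+M)/(2p+M)>1/2$. Its invariant polyhedron consists of the points $c(\alpha)\geq0$ with $\sum_v\alpha_v=p+M$. A $c^{(0)}$-relevant siphon exists if and only if one of these points has a zero coordinate in each complex, that is,
\[ \alpha_v=\max\bigl(0,\ 1-\min\nolimits_{u\sim v}\alpha_u\bigr)\quad\text{for all }v. \]
A satisfying assignment gives such a point, with weight $0$ on the false literals and weight $1$ elsewhere.

Conversely, take such a point, and put $\epsilon=\max_C(1-\alpha_C)\in[0,1]$. Copies of a clause have equal weights. If $\alpha_l+\alpha_{\bar l}\neq1$, then both of these weights are at most $\epsilon$. So $\alpha_l+\alpha_{\bar l}\leq1+\epsilon$ in every case, and
\[ p+M\ \leq\ p(1+\epsilon)+M-(p+1)\epsilon . \]
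Hence $\epsilon=0$, and each clause contains a literal $l$ with $\alpha_{\bar l}=0$. Since $\alpha_l+\alpha_{\bar l}\geq1$, all these literals can be made true simultaneously.
\end{proof}

\section{Conclusion}

We have extended the monomial description of minimal siphons to all networks, and we have shown that the number of linkage classes governs the cost of the siphon criterion for persistence. The criterion can be checked in polynomial time for each fixed $\ell$, and under ETH the exponent must grow linearly in $\ell$. For reversible networks our lower bound is weaker by a factor of $\log\ell$ in the exponent, and we do not know whether this factor can be removed. We have not optimized the constants in Algorithm~\ref{alg} or implemented it. For large biochemical models it would be natural to combine it with the removal of intermediates and catalysts \cite{MFW}.

\end{document}
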